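\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\sph{\mathbb{S}^{2}}
\def\BB{{\mathbb B}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\CK{{\mathcal K}}
\def\CP{{\mathcal P}}
\def\CT{{\mathcal T}}
\def\la{\langle}
\def\ra{\rangle}
\def\s{\sigma}
\def\t{\theta}
\def\om{\omega}
\def\one{\mathbf{1}}

\begin{document}

\title[A sharp uncertainty principle]
{A sharp uncertainty principle on the sphere, the disk and the triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{uncertainty principle, concentration problem, unit sphere, projective plane, disk, triangle}
\subjclass[2020]{42C10, 42B10, 41A17, 49Q10}

\begin{abstract}
For every centrally symmetric set $\Omega$ of normalized area $a$ on the unit sphere $\sph$, the inequality
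$$
 \int_\Omega |f|^2 d\s \ge \mu_n(a) \int_{\sph} |f|^2 d\s, \qquad
 \mu_n(a) = \min_{\deg p \le n} \frac{\int_{-a}^a p(t)^2 dt}{\int_{-1}^1 p(t)^2 dt},
$$
is proved for spherical polynomials $f$ of degree at most $n$. The constant is optimal for all $n$ and $a$, and equality is possible only if the complement of $\Omega$ is a pair of antipodal caps. This determines the optimal sets in Slepian's concentration problem on the real projective plane. Sharp inequalities follow for the Chebyshev weights on the disk and on the triangle. On the triangle they hold for all measurable sets.
\end{abstract}

\maketitle

\section{Introduction}

The uncertainty principle says that a function cannot be well localized both in space and in frequency. On the unit sphere, Dai and Xu \cite{DaiX} gave it the Heisenberg form
$$
 \min_{\|e\|=1} \int (1-\la x,e\ra)|f(x)|^2 d\s \int |\nabla_0 f(x)|^2 d\s \ge c>0
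$$
for $f$ of unit norm and mean zero, where $\nabla_0$ is the spherical gradient. Xu \cite{Xu} extended this inequality to invariant functions on weighted spheres and transferred it to balls and simplexes, noting that his constants are not optimal. Feng \cite{Feng} removed the invariance assumption.

These inequalities measure localization by a second moment. A finer form of the principle, due to Slepian, Landau and Pollak \cite{LP,SP}, asks how much of the energy of a band-limited function can lie in a given set. Let $\s$ be the surface measure on $\sph\subset\RR^3$, with $\s(\sph)=1$, and let $\Pi_n(\sph)$ be the space of spherical polynomials of degree at most $n$. The quantity in question is
$$
 \lambda_n(E) := \max_{0\ne f\in\Pi_n(\sph)} \frac{\int_E |f|^2 d\s}{\int_{\sph}|f|^2 d\s}.
$$
It has been studied in detail when $E$ is a cap or a pair of antipodal caps \cite{GLP,SD,SDW}. To obtain a sharp uncertainty principle, one has to find the sets of a given area for which $\lambda_n(E)$ is largest.

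On the real line, Donoho and Stark \cite{DS} conjectured in 1989 that the optimal sets are intervals. Abreu and Speckbacher \cite{AS} recently proved this, together with its analogue on the circle. Optimal sets are also known for several spaces of holomorphic functions, by the work of Nicola and Tilli \cite{NT} and its extensions, such as \cite{Frank}. That method needs a lower bound for the Laplacian of $\log|f|$, which is not available for spherical polynomials. For general sets on the sphere there are large sieve estimates \cite{JS,SH} and inequalities of Logvinenko--Sereda type \cite{DV}. They give neither the largest value of $\lambda_n(E)$ nor the sets that attain it.

In this paper we solve the problem for centrally symmetric sets, for every degree and every area. For $0<a<1$, define
\begin{equation}\label{eq:mu}
 \mu_n(a) := \min_{p} \frac{\int_{-a}^a p(t)^2 dt}{\int_{-1}^1 p(t)^2 dt},
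\end{equation}
where $p$ runs over the nonzero real polynomials of degree at most $n$. Our main result, Theorem \ref{thm:sphere}, shows that
\begin{equation}\label{eq:intro}
 \lambda_n(E) \le 1-\mu_n(a) \qquad \hbox{if $E=-E$ and $\s(E)=1-a$},
\end{equation}
and that, for $n\ge1$, equality holds if and only if $E$ is a pair of antipodal caps up to a null set. The same bound holds for arbitrary sets if $f$ is even or odd. In particular, geodesic disks are the only optimal sets on the real projective plane. The changes of variables used in \cite{Xu} then give sharp inequalities on the disk and on the triangle. On the triangle no symmetry is needed, and the optimal sets are its three corners. Our results are confined to dimension two and to the weights induced by $\s$. For arbitrary sets and arbitrary polynomials on $\sph$, we show only that a single cap is optimal up to an explicit error.

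The proof rests on a sharp comparison between two sublevel sets of a nonnegative polynomial. This comparison is additive over the meridians that start at a maximum point, so it reduces to a weighted inequality on arcs. The use of rays from a maximum point goes back to Brudnyi and Ganzburg \cite{BG}, and comparisons of sublevel sets of a different kind appear in \cite{NSV}. On an arc we follow the general plan of \cite{AS}: take an extremal polynomial, show by concavity that its zeros are real, and exclude a disconnected sublevel set by a second variation. Our functional is not translation invariant, however, and the Euler--Lagrange equation contains point masses at the ends of the arc. We therefore need a different variation, estimates for these masses, and a separate proof of symmetry.

Section 2 contains the notation and two elementary lemmas. The inequality on arcs is proved in Section 3. The uncertainty principle on the sphere is established in Section 4, and it is carried over to the disk and the triangle in Sections 5 and 6.

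\section{Preliminary}

Throughout the paper, $n\ge1$ and $0<a<1$ are fixed. We write $t_+=\max\{t,0\}$ and count zeros with multiplicity. The elements of $\Pi_n(\sph)$ are the restrictions to $\sph$ of polynomials of degree at most $n$ with complex coefficients.

\subsection{Concentrated polynomials on an interval}
Problems of the type \eqref{eq:mu} were studied by Gilbert and Slepian \cite{GS}. We need only the following facts.

\begin{lem}\label{lem:1D}
We have $0<\mu_n(a)<a$. There is a polynomial $\phi_n$ of degree $n$, depending on $a$, that has the parity of $n$, has $n$ zeros in $(-1,1)$, satisfies $\phi_n(1)=1$, and has the following property. If $V$ is a polynomial of degree at most $2n$ and $V\ge0$ on $[-1,1]$, then
$$
 L(V):=\int_{-a}^a V(t)dt-\mu_n(a)\int_{-1}^1V(t)dt\ge0,
$$
with equality if and only if $V$ is a constant multiple of $\phi_n^2$.
\end{lem}

\begin{proof}
Clearly $0<\mu_n(a)\le a<1$. Hence
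\begin{equation}\label{eq:Lpos}
 L\big((a^2-t^2)V\big)>0 \quad \hbox{if $V\ge0$ on $[-1,1]$ and $V\ne0$}.
\end{equation}
If $p\ne0$ has degree less than $n$, then $a^2L(p^2)>L((tp)^2)\ge0$. Taking $p=1$ gives $\mu_n(a)<a$. It also follows that the null space of the nonnegative form $L(p^2)$, $\deg p\le n$, is spanned by one polynomial $\phi_n$ of degree $n$. This space is invariant under $t\mapsto -t$, so $\phi_n$ has the parity of $n$.

If $\phi_n$ had fewer than $n$ zeros $z$ in $(-1,1)$, it would have at most $n-2$. Then $g=(a^2-t^2)\prod(t-z)$ would satisfy $L(\phi_ng)=0$, contrary to \eqref{eq:Lpos}. We may therefore normalize $\phi_n(1)=1$.

By the theorem of Luk\'acs \cite[Theorem 1.21.1]{Sz}, $V$ is a sum of terms $A^2$ and $(1-t^2)B^2$ with $\deg A\le n$ and $\deg B\le n-1$. If $B\neq0$, then $L((1-t^2)B^2)>(1-a^2)L(B^2)\ge0$ by \eqref{eq:Lpos}. This proves the last assertion.
\end{proof}

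\subsection{Binary forms}
We shall take limits of arcs whose length may tend to zero. For this reason we treat two cases together:
$$
 (S(\t),C(\t))=(\sin\t,\cos\t)\ \ \hbox{(circular case)},\qquad
 (S(\t),C(\t))=(\t,1)\ \ \hbox{(flat case)}.
$$
In both cases $S'=C$, $(C/S)'=-S^{-2}$ and $S(x+y)=S(x)C(y)+C(x)S(y)$. Let $\CT_N$ be the real span of $S^jC^{N-j}$, $0\le j\le N$. In the flat case this is the space of polynomials of degree at most $N$. In the circular case its elements satisfy $g(\t+\pi)=(-1)^Ng(\t)$.

The space $\CT_N$ is invariant under translation, reflection and differentiation, and $\CT_N\subset\CT_{N+2}$. If $g\in\CT_N$ and $g(z)=0$, then $g/S(\cdot-z)\in\CT_{N-1}$. In particular, a nonzero element of $\CT_N$ has at most $N$ zeros in $[0,\pi)$.

By a gap of a finite union of closed intervals we mean a bounded component of its complement.

\begin{lem}\label{lem:gap}
Let $F\subset[0,\pi)$ be a finite union of at least two disjoint closed intervals of positive length. Suppose that $\int_F\cos(\t-\t_*)d\t\ge0$ for all $\t_*\in F$. Then $F$ has a gap in which every point $c$ satisfies
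$$
 \int_F\frac{\cos(\t-c)}{\sin^2(\t-c)}\,d\t>0 .
$$
\end{lem}

\begin{proof}
The number $\int_Fe^{i\t}d\t$ has an argument $\xi\in(0,\pi)$. After a translation by $-\xi$, we have $\int_F\sin\t\,d\t=0$ and, by the hypothesis, $F\subset[-\pi/2,\pi/2]$.

If $0\notin F$, choose the gap that contains $0$ and put $F'=F$. Otherwise $0$ lies in a component $[p,q]$, and after a reflection we may assume $q\le-p$. Put $F'=F\setminus[-q,q]$. This set has positive measure and $\int_{F'}\sin\t\,d\t=0$, so there is a gap with left endpoint $q$, which we choose. For $c$ in this gap, the interval $[-q,q]$ contributes $1/\sin(c-q)-1/\sin(c+q)\ge0$ to the integral.

In both cases $\cos c>0$, and $\sin\t$ and $\sin(\t-c)$ have the same sign on $F'$. Integrating the identity
$$
 \cos c\,\frac{\cos(\t-c)}{\sin^2(\t-c)}
 =\cos\t\cot^2(\t-c)+\frac{\cos\t\,\sin\t}{\cos c\,\sin(\t-c)}+\tan c\,\sin\t
$$
over $F'$ shows that the contribution of $F'$ is positive.
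\end{proof}

\section{An inequality for sublevel sets on arcs}

We call a pair $(u,b)$ \emph{admissible} if $0<b\le\pi$, $u\in\CT_{2n}$, $u\ge0$ on $[0,b]$ and $u(b)\ge1$. In the flat case we also require $b<\pi$, which is no restriction because of scaling. For $0<\tau<1$, define
$$
 \Psi_\tau(t):=a(1-t)_+-(1-t/\tau)_+,\qquad
 J_\tau(u,b):=\int_0^b\Psi_\tau(u(\t))S(\t)d\t .
$$
The goal of this section is the following theorem.

\begin{thm}\label{thm:arc}
Let $\tau=\mu_n(a)/a$. Then $J_\tau(u,b)\ge0$ for every admissible pair. If $b=\pi$, $u\le1$ and $J_\tau(u,\pi)=0$, then either $u\equiv1$ or $u(\t)=\phi_n(\cos\t)^2$.
\end{thm}

\subsection{Extremal pairs}
We call $\tau$ \emph{good} if $J_\tau\ge0$ for all admissible pairs in both cases. An admissible pair is \emph{reduced} if $u<1$ on $(0,b)$, so that $u(b)=1$. If $\tau$ is good, a reduced pair with $J_\tau(u,b)=0$ is called \emph{extremal}.

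Let $(u,b)$ be admissible and let $(\t_1,\t_2)$ be a component of $\{\t\in(0,b):u(\t)<1\}$. If $\t_1=0$, then $(u,\t_2)$ is reduced. If $\t_1>0$, then both $(u(\t_1+\cdot),\t_2-\t_1)$ and $(u(\t_2-\cdot),\t_2-\t_1)$ are reduced, and
$$
 S(\t_2-\t_1)S(\t)=S(\t_2)S(\t-\t_1)+S(\t_1)S(\t_2-\t).
$$
Since $\Psi_\tau(u)=0$ where $u\ge1$, we obtain the following reduction.

\smallskip
\noindent(R) {\it $J_\tau(u,b)$ is a linear combination, with positive coefficients, of values of $J_\tau$ at reduced pairs, and each component supplies at least one of these pairs.}

\begin{lem}\label{lem:exist}
If $\tau_0\in(0,1)$ is not good, then some $\tau\in(0,\tau_0)$ is good and has an extremal pair.
\end{lem}

\begin{proof}
For $0<\epsilon\le\pi$ let $S_\epsilon(x)=\epsilon^{-1}\sin\epsilon x$, and let $S_0(x)=x$. To a pair $(u,b)$ we associate $v(x)=u(bx)$, together with $\epsilon=b$ in the circular case and $\epsilon=0$ in the flat case. Then $v$ lies in the span of $S_\epsilon^j(S_\epsilon')^{2n-j}$, $0\le j\le 2n$, and
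$$
 b^{-2}J_\tau(u,b)=\int_0^1\Psi_\tau(v(x))S_\epsilon(x)dx .
$$
The spanning functions are linearly independent on $[0,1]$ for each $\epsilon\in[0,\pi]$ and depend continuously on $\epsilon$. Hence the set $\CK$ of all such $(\epsilon,v)$ with $0\le v\le1$ on $[0,1]$, $v(1)=1$ and $\min_{[0,1]}v\le\tau_0$ is compact.

Let $\Phi(\tau)$ be the minimum of the last integral over $\CK$. It is continuous in $\tau$. If $\tau\le\tau_0$, then $J_\tau\ge0$ for every reduced pair that is not represented in $\CK$. By (R), such a $\tau$ is good if and only if $\Phi(\tau)\ge0$. Thus $\Phi(\tau_0)<0$. As $\tau\downarrow0$, the integral increases to $a\int_0^1(1-v)S_\epsilon\,dx>0$, so that $\Phi(\tau)>0$ for small $\tau$ by compactness. Consequently $\Phi(\tau)=0$ for some $\tau<\tau_0$. Applying (R) to a minimizer gives an extremal pair.
\end{proof}

\begin{prop}\label{prop:extremal}
Let $\tau$ be good and let $(u,b)$ be extremal. Then $u$ has $2n$ zeros in $(0,b)$, and the polynomial $V$ of degree at most $2n$ defined by
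$$
 V\big(S(y)/S(b/2)\big)=u(b/2+y)+u(b/2-y)
$$
satisfies $\int_{-a}^aV(t)dt=a\tau\int_{-1}^1V(t)dt$.
\end{prop}

We first show that this implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:arc}]
By the proposition and Lemma \ref{lem:1D}, a good $\tau$ that has an extremal pair satisfies $a\tau\ge\mu_n(a)$. Hence $\mu_n(a)/a$ is good, by Lemma \ref{lem:exist}.

Now let $\tau=\mu_n(a)/a$, $u\le1$, $u\not\equiv1$ and $J_\tau(u,\pi)=0$. By (R) and the proposition, each component of $\{u<1\}$ in $(0,\pi)$ contains $2n$ zeros of $u$. So there is only one component, and $(u,\pi)$ is extremal. By the equality case of Lemma \ref{lem:1D}, $u(\t)+u(\pi-\t)$ is a multiple of $\phi_n(\cos\t)^2$. Since $u\ge0$, it has all $2n$ zeros of this function in $(0,\pi)$. As $u(\pi)=1$, we get $u(\t)=\phi_n(\cos\t)^2$.
\end{proof}

The rest of the section proves Proposition \ref{prop:extremal}. We fix a good $\tau$ and an extremal pair $(u,b)$. Integrals without limits are over $[0,b]$ with respect to $d\t$. Set
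$$
 F:=\{\t\in[0,b]:u(\t)\le\tau\},\qquad \om:=\tau^{-1}\one_F-a,\qquad h:=\Psi_\tau(u).
$$
The set $F$ has positive measure because $\int hS=0$. On $[0,b]$ we have
\begin{equation}\label{eq:h}
 h=a-\one_F+\om u,\qquad h'=\om u'\ \ \hbox{a.e.},\qquad h\le a(1-\max\{u,\tau\}),
\end{equation}
and $h(b)=0$. Since $u\notin\{\tau,1\}$ almost everywhere, dominated convergence gives
\begin{equation}\label{eq:deriv}
 \frac{d}{ds}J_\tau(u+sv,b)\Big|_{s=0}=\int\om vS,\qquad v\in\CT_{2n}.
\end{equation}

\subsection{The first variation}

\begin{lem}\label{lem:zeros}
We have $u=f^2$, where $f\in\CT_n$ is a constant multiple of $\prod_{j=1}^nS(\t-z_j)$ and $0\le z_1\le\cdots\le z_n<b$.
\end{lem}

\begin{proof}
Let $Z=\prod S(\t-z)$, where $z$ runs over the $k$ zeros of $u$ in $[0,b)$. Suppose that $k<2n$, and put $v=Z\,S(b-\t)^{2n-k}$. On $[0,b]$ this function is nonnegative and bounded by a multiple of $u$, and $v(b)=0$. Thus $(u+sv,b)$ is admissible for small $|s|$, and $\int\om vS=0$ by \eqref{eq:deriv}.

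For $s<0$ we have $\Psi_\tau(u+sv)\le h+s\om v$. The inequality is strict where $u+sv<\tau<u$, which is the case just to the right of $\max F$. Hence $J_\tau(u+sv,b)<0$, a contradiction. So $k=2n$. The zeros in $(0,b)$ have even multiplicity, and therefore so does a zero at $0$.
\end{proof}

Away from the zeros, $(\log u)''=-2\sum_jS(\t-z_j)^{-2}<0$. In particular, $u$ has no positive local minimum.

Since $u\ge0$ on the whole line and $\tau$ is good, we have
\begin{equation}\label{eq:G}
 G(r):=\int_r^bh(\t)S(\t-r)d\t\ge0,\qquad b-\pi<r<b,
\end{equation}
and $G(0)=0$. If $b=\pi$, we may replace $u(\t)$ by $u(\pi-\t)$ without changing the hypothesis or the conclusion of Proposition \ref{prop:extremal}. In that case we assume from now on that $\int\om uC\le0$.

\begin{lem}\label{lem:first}
We have $z_1>0$ and
\begin{equation}\label{eq:hlin}
 \int h\lambda=0,\qquad \lambda\in\CT_1 .
\end{equation}
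There are numbers $d_0,d_1\ge0$ such that $\Lambda(v):=\int\om v-d_0v(0)-d_1v(b)$ satisfies
\begin{align}
 \Lambda(fg)&=0\quad\hbox{for all $g\in\CT_{n+1}$},\label{eq:EL}\\
 \Lambda(v)&\ge0\quad\hbox{for all $v\in\CT_{2n+1}$ with $v\ge0$ on $[0,b]$}.\label{eq:pos}
\end{align}
Moreover,
\begin{equation}\label{eq:ends}
 d_0u'(0)=-h(0),\qquad d_1u'(b)=0.
\end{equation}
If $b<\pi$, then $u'(0)<0$. If $b=\pi$, then $u'(0)=0$ and $d_0=0$.
\end{lem}

\begin{proof}
Put $\alpha=\int\om uS$, and let $v\in\CT_{2n}$ be nonnegative on $[0,b]$. For small $s>0$, the functions $(1+s)u$ and $u+s(v-v(b)u)$ are admissible on $[0,b]$. By \eqref{eq:deriv},
\begin{equation}\label{eq:alpha}
 \alpha\ge0\qquad\hbox{and}\qquad \int\om vS\ge\alpha v(b).
\end{equation}
For $v=(f+sg)^2$ the second inequality is an equality at $s=0$. Hence
\begin{equation}\label{eq:EL0}
 \int\om fgS=\alpha f(b)g(b),\qquad g\in\CT_n .
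\end{equation}

Suppose first that $b<\pi$. Then $G$ has a local minimum at $0$. Thus $G'(0)=-\int hC=0$, which gives \eqref{eq:hlin}, and $G''(0)=h(0)\ge0$. Since $\Psi_\tau(0)<0$, it follows that $u(0)>0$. Therefore $\CT_{n+1}=S\CT_n\oplus\RR fC$. Put $d_1=\alpha/S(b)$ and choose $d_0$ so that $\Lambda(uC)=0$. Then \eqref{eq:EL} follows from \eqref{eq:EL0}. Taking $g=2f'S$ and $g=2f'C$ in \eqref{eq:EL} and integrating by parts, we obtain
$$
 0=\int h'S=d_1u'(b)S(b),\qquad -h(0)=\int h'C=d_0u'(0)+d_1u'(b)C(b),
$$
which is \eqref{eq:ends}. In the flat case it is clear that $u'(0)<0$. In the circular case this holds because $\log u$ is strictly concave on $[b-\pi,0]$ and $u(b-\pi)=1\ge u(0)$. Hence $d_0\ge0$.

Suppose next that $b=\pi$. Then $u\le1$ everywhere and $u(0)=u(\pi)=1$. So $h$ and $f'$ vanish at $0$ and $\pi$, and \eqref{eq:ends} is trivial. Taking $g=f'$ in \eqref{eq:EL0} gives $\int h'S=0$, and hence \eqref{eq:hlin}. Taking $g=2f'C/S\in\CT_n$ gives $\alpha u''(\pi)=\int h'C=\int hS=0$, so that $\alpha=0$. Now \eqref{eq:EL} holds with $d_0=0$ and $d_1=-\int\om uC\ge0$.

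In both cases $\alpha=d_1S(b)$. If $v$ is as in \eqref{eq:pos}, then
$$
 v_1=\frac{v-v(0)uC/u(0)}{S}+Mu\in\CT_{2n}
$$
is nonnegative on $[0,b]$ for large $M$, since $S>0$ at the zeros of $u$. By \eqref{eq:EL} and \eqref{eq:alpha}, $\Lambda(v)=\Lambda(Sv_1)\ge0$.
\end{proof}

Put $m_0:=d_0u(0)$. From \eqref{eq:h}, \eqref{eq:hlin} and $\Lambda(u\lambda)=0$ we get
\begin{equation}\label{eq:bary}
 \int_F\lambda\,d\t=a\int\lambda+m_0\lambda(0)+d_1\lambda(b),\qquad\lambda\in\CT_1 .
\end{equation}
Since $u'(0)\le0\le u'(b)$, the function $u$ decreases on $[0,z_1]$ and increases on $[z_n,b]$. Thus $F\subset[0,b)$ is a finite union of disjoint intervals $[p_i,q_i]$ of positive length, and its gaps lie in $(z_1,z_n)$. We have $u=\tau$ at every endpoint of these intervals other than $0$.

\subsection{The masses at the endpoints}
The next lemma shows that $m_0$ and $d_1$ are too small to affect the sign of the second variation.

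\begin{lem}\label{lem:mass}
{\rm(i)} If $z_1<c<z_n$, $u(c)>0$ and $u'(c)=0$, then
$$
 m_0C(c)\le aS(c)\qquad\hbox{and}\qquad d_1C(b-c)\le aS(b-c).
$$
{\rm(ii)} In the circular case, $\int_F\cos(\t-\t_*)d\t\ge0$ for all $\t_*\in F$.
\end{lem}

\begin{proof}
If $b<\pi$, put $\ell=-u'(0)/u(0)=2\sum_jC(z_j)/S(z_j)>0$. By \eqref{eq:ends} and \eqref{eq:h},
\begin{equation}\label{eq:m0}
 m_0=h(0)/\ell\le a(1-u(0))/\ell .
\end{equation}
In the flat case this gives $m_0\le az_1/2$. Also $d_1=0$, since $u'(b)>0$. This proves (i) in the flat case, and we turn to the circular case. By \eqref{eq:bary}, the integral in (ii) is
\begin{equation}\label{eq:half}
 a\sin\t_*+a\sin(b-\t_*)+m_0\cos\t_*+d_1\cos(b-\t_*),
\end{equation}
and at most one of the two cosines is negative.

\smallskip
{\it Estimates for $m_0$.} We may assume $b<\pi$, since otherwise $m_0=0$. As $u'(b-\pi)\ge0>u'(0)$, there is a $\delta\in(0,\pi-b]$ with $u'(-\delta)=0$ and $u(-\delta)\ge1$. By the concavity of $\log u$,
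$$
 1-u(0)\le\log u(-\delta)-\log u(0)\le\delta\ell .
$$
Hence $m_0\le a\min\{\delta,1/\ell\}$ by \eqref{eq:m0}. If $\cos\t_*<0$, then $\delta\le\pi-\t_*\le\tan(\pi-\t_*)$, so that \eqref{eq:half} is nonnegative.

For the first inequality in (i), it suffices to show that $\min\{\delta,1/\ell\}\le\tan z_1$ when $z_1<\pi/2$. Since $u'(-\delta)=0$,
$$
 \ell=2\sum_j\big[\cot z_j-\cot(z_j+\delta)\big]\ge2\big[\cot z_1-\cot(z_1+\delta)\big].
$$
If $\ell<\cot z_1$, then $\cot(z_1+\delta)>\frac12\cot z_1>0$. It follows that $\tan z_1+\delta\le\tan(z_1+\delta)<2\tan z_1$, as required.

\smallskip
{\it Estimates for $d_1$.} We may assume $d_1>0$, so that $u'(b)=0$. Put
$$
 \beta=\pi-b,\qquad t=\t+\beta,\qquad x_j=\cot(b-z_j),\qquad K=\sum_j(1+x_j^2).
$$
Then $\sum_jx_j=0$, $u''(b)=-2K$, and $h=O((b-\t)^2)$ near $b$. Apply \eqref{eq:EL} to $g=2f'/\sin t\in\CT_{n-1}$ and integrate by parts. The terms at $\t=0$ cancel by \eqref{eq:ends} if $b<\pi$, and they vanish if $b=\pi$. Using also \eqref{eq:hlin}, we find
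$$
 2Kd_1=\int h\,\frac{\cos t}{\sin^2t}=\int h\,\frac{\cos^3t}{\sin^2t}.
$$
The part of the last integral where $t>\pi/2$ is nonpositive. Indeed,
$$
 \frac{\cos^3t}{\sin^2t}=\int_{\pi/2}^t\sin(t-r)\frac{6\cos r}{\sin^4r}\,dr ,
$$
and the integral of $h\sin(t-r)$ over $\{\t\in[0,b]:t>r\}$ is nonnegative by \eqref{eq:G} if $r>\beta$, and zero by \eqref{eq:hlin} if $r\le\beta$. The claim follows from Fubini's theorem. Therefore $\beta<\pi/2$ and, with $x=\tan t$,
\begin{equation}\label{eq:d1}
 2Kd_1\le\cos\beta\int_{\tan\beta}^\infty h_+\,\frac{dx}{x^2}.
\end{equation}

In this variable $u=(1+x^2)^{-n}\prod_j(1+x_jx)^2$. Recall that $(1+y)e^{-y}\ge1-y^2$ for $y\ge-1$. If $Kx^2<1$, then $\sum_jx_j=0$ gives
$$
 \sqrt u\ge\prod_j(1-x^2)(1-x_j^2x^2)\ge1-Kx^2 .
$$
Hence, for all $x$,
\begin{equation}\label{eq:1-u}
 1-u\le1-(1-Kx^2)_+^2\le2Kx^2 .
\end{equation}

Suppose that $\t_*\in F$ and $\cos(b-\t_*)<0$, that is, $t_*=\t_*+\beta<\pi/2$. Since $u(\t_*)\le\tau$, \eqref{eq:h} and \eqref{eq:1-u} give $h\le2aK\min\{x,\tan t_*\}^2$ in \eqref{eq:d1}. Thus $d_1\le a\cos\beta\,(2\tan t_*-\tan\beta)$, and
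$$
 -d_1\cos(b-\t_*)=d_1\cos t_*\le a\cos\beta\sin t_*+a\sin\t_* .
$$
As $\sin t_*=\sin(b-\t_*)$, \eqref{eq:half} is again nonnegative. This proves (ii).

It remains to prove the second inequality in (i), for which we may assume $A:=\cot(b-c)>0$. By \eqref{eq:d1} and the first bound in \eqref{eq:1-u},
$$
 2Kd_1\le a\int_0^\infty\big[1-(1-Kx^2)_+^2\big]\frac{dx}{x^2}=\frac83a\sqrt K .
$$
It is therefore enough to show that $K\ge2A^2$, for then $d_1A\le4a/(3\sqrt2)<a$. The point $c$ corresponds to $x=-1/A$, and the equations $u'(c)=0$ and $\sum_jx_j=0$ give
$$
 \sum_j\frac{1+x_j^2}{A-x_j}=0 .
$$
Since $c<z_n$, we have $x_n=(1+\eta)A$ with $\eta>0$. Define $r\ge0$ by $r^2A^2=\sum_{x_j<A}(1+x_j^2)$. If $r<1$, then
$$
 \frac A\eta\le\frac{1+x_n^2}{x_n-A}\le\sum_{x_j<A}\frac{1+x_j^2}{A-x_j}\le\frac{A}{1-r}.
$$
So $r+\eta\ge1$ in every case, and $K\ge A^2[(1+\eta)^2+r^2]\ge\frac12A^2(1+\eta+r)^2\ge2A^2$.
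\end{proof}

\subsection{The second variation}

\begin{lem}\label{lem:interval}
The set $F$ is an interval.
\end{lem}

\begin{proof}
Suppose that $F$ has a gap, and let $c$ be the maximum point of $u$ in any one of its gaps. Then $z_1<c<z_n$ and $f'(c)=0$. Put
$$
 X(\t)=\frac{S(\t)}{S(\t-c)},\qquad R=XS,\qquad g=f'X\in\CT_n,\qquad
 \gamma=\frac{g(c)}{f(c)}=\frac{f''(c)S(c)}{f(c)}<0 .
$$
For a function $\varphi$, write
$$
 [\varphi]:=a\big(\varphi(b)-\varphi(0)\big)-\sum_i\big(\varphi(q_i)-\varphi(p_i)\big).
$$
For small $s$, move $b$ and the endpoints of $F$ by the map $\t\mapsto\t-sX(\t)$, and call the results $b_s$ and $F_s$. The point $0$ does not move, and neither does $b$ if $b=\pi$. Let
$$
 u_s=\frac{(f+sg)^2}{(f+sg)(b_s)^2}=(f+sg)^2+s^2\kappa u+O(s^3),\qquad
 \kappa=(X^2ff''+2XX'ff')(b).
$$
The pair $(u_s,b_s)$ is admissible. As $s\to0$, the subset of $[0,b_s]$ where $u_s>1$ shrinks to the endpoints. Near the endpoints $u_s(\t)=u(\t+sX(\t))+O(s^2)\le1+O(s^2)$. Hence $\int_0^{b_s}(u_s-1)_+d\t=o(s^2)$, and
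$$
 0\le J_\tau(u_s,b_s)\le a\int_0^{b_s}(1-u_s)S\,d\t-\int_{F_s}(1-u_s/\tau)S\,d\t+o(s^2).
$$

We expand the right side in $s$. The constant term is $\int hS=0$. The linear term is $2s\int\om fgS$, which vanishes by \eqref{eq:EL} and $d_1f'(b)=0$. Near a moving point $\t_0$ we have $u_s=u(\t_0)+u'(\t_0)(\t-\t_0+sX(\t_0))+O(s^2)$ for $\t-\t_0=O(s)$. So the motion of the endpoints contributes $s^2[u'X^2S/(2u)]=s^2[gR/f]$, up to $O(s^3)$. Finally, $\kappa\int\om uS=d_1(ff''XR)(b)$. Consequently,
\begin{equation}\label{eq:second}
 \int\om g^2S+[gR/f]+d_1(ff''XR)(b)\ge0 .
\end{equation}

The function $r=(g-\gamma f)R$ belongs to $\CT_{n+1}$ and has a double zero at $0$. We have $g^2S=\gamma fgS+f'r$ and $\int\om(fr)'=-[r/f]$. By \eqref{eq:EL}, $d_1f'(b)=0$ and $f(b)^2=1$,
\begin{align*}
 \int\om g^2S=\int\om f'r&=-[r/f]-d_1f(b)r'(b)\\
 &=-[gR/f]+\gamma[R]-d_1(ff''XR)(b)+\gamma d_1R'(b).
\end{align*}
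Since $\gamma<0$ and $R'(0)=0$, the inequality \eqref{eq:second} becomes $M(R)\le0$, where
$$
 M(\varphi):=[\varphi]+m_0\varphi'(0)+d_1\varphi'(b).
$$
By \eqref{eq:bary}, $M$ vanishes on $\CT_1$. As $R(\t)=S(c)^2/S(\t-c)+S(\t+c)$, we conclude that
$$
 \int_F\frac{C(\t-c)}{S(\t-c)^2}\,d\t+\frac{aS(c)-m_0C(c)}{S(c)^2}
 +\frac{aS(b-c)-d_1C(b-c)}{S(b-c)^2}\le0 .
$$
The last two terms are nonnegative by Lemma \ref{lem:mass}(i). So every gap contains a point $c$ at which the integral is nonpositive. This is impossible in the flat case, where $C=1$. In the circular case it contradicts Lemma \ref{lem:gap}, which applies by Lemma \ref{lem:mass}(ii).
\end{proof}

\subsection{Symmetry}

\begin{lem}\label{lem:center}
The midpoint of $F$ is $b/2$.
\end{lem}

\begin{proof}
Suppose not. Let $y$ be the signed distance from the midpoint of $F$, and regard all functions as functions of $y$. Choose its orientation so that $F$ and $[0,b]$ become $[-\rho,\rho]$ and $[-y_1,y_2]$, with $\rho\le y_1<y_2\le\pi-y_1$. In this proof $S=S(y)$ and $C=C(y)$. Then $C>0$ and $\om$ is even on $[-y_1,y_1]$, and
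$$
 \Lambda(v)=\int_{-y_1}^{y_1}\om v\,dy-d\,v(-y_1)-\int_{[y_1,y_2]} v\,d\nu,
$$
where $d\ge0$ and $\nu$ is a positive measure. Put $s_0=S(\rho)$ and $s_1=S(y_1)$. Note that $S\ge s_1$ on $[y_1,y_2]$. Changing the sign of $f$ if necessary, we may assume $f>0$ on $[\rho,y_2]$.

Write $f=f_0+C\,P(S)$, where $f_0$ has the parity of $n$, and $P$ is a polynomial of degree at most $n-1$ with the parity of $n-1$. If $P=0$, then $h$ is even, and \eqref{eq:hlin} gives $\int_{y_1}^{y_2}hS\,dy=0$. This is impossible, since $h=a(1-u)>0$ on $(y_1,y_2)$. Hence $P\ne0$.

Factor $P=P_1D$, where $D(s)=\prod(\zeta^2-s^2)$ and $\zeta$ runs over the zeros of $P$ in $(s_1,\infty)$. Then $D>0$ on $[-s_1,s_1]$, and $P_1$ has no zero in $(s_1,\infty)$. Let $Q$ be a polynomial of degree at most $n+1$, with the parity of $n+1$, such that $Q(s_1)=0$. Then $Q(S)\in\CT_{n+1}$ and $f_0Q(S)$ is odd, so \eqref{eq:EL} gives
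\begin{equation}\label{eq:parity}
 \int_{-y_1}^{y_1}\om\,C\,P(S)Q(S)\,dy=\int_{[y_1,y_2]} f\,Q(S)\,d\nu .
\end{equation}

We first take $Q=(s_1^2-s^2)P_1$. The function $D_1=(s_1^2-s^2)D$ is nonnegative and strictly decreasing in $|s|$ for $|s|\le s_1$. Hence $\om\,(D_1(S)-D_1(s_0))>0$ almost everywhere on $[-y_1,y_1]$, and the left side of \eqref{eq:parity} is greater than
$$
 D_1(s_0)\int_{-y_1}^{y_1}\om\,C\,P_1(S)^2dy
 =\frac{D_1(s_0)}{s_1}\int_{-y_1}^{y_1}\om\,P_1(S)^2S(y+y_1)\,dy .
$$
The last integral is nonnegative by \eqref{eq:pos}. Thus the right side of \eqref{eq:parity} is positive, which shows that
\begin{equation}\label{eq:P1}
 P_1<0\quad\hbox{on }(s_1,\infty).
\end{equation}

Next, $u(\rho)=\tau\ge u(-\rho)$, and all $n$ zeros of $f$ lie in $(-\rho,\rho)$. Therefore
$$
 2C(\rho)P(s_0)=f(\rho)-|f(-\rho)|\ge0 .
$$
If $P(s_0)>0$, then $u(-\rho)<\tau$, which forces $\rho=y_1$. But then $P_1(s_1)>0$, contrary to \eqref{eq:P1}. Hence $P_1(\pm s_0)=0$, and we can take
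$$
 Q=\frac{s_1^2-s^2}{s_0^2-s^2}\,P_1
$$
in \eqref{eq:parity}. The left side is positive, because $\om$ has the sign of $s_0^2-S^2$. The right side is nonpositive by \eqref{eq:P1}. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extremal}]
The statement on the zeros is contained in Lemmas \ref{lem:zeros} and \ref{lem:first}. Put $y=\t-b/2$. By Lemmas \ref{lem:interval} and \ref{lem:center}, $F=\{|y|\le\rho\}$ and $\om$ is even in $y$.

Taking $g=f(b-\t)S(y)$ in \eqref{eq:EL} gives $d_0=d_1$. Taking $\lambda=S(y)$ in \eqref{eq:bary} gives $d_0u(0)=d_1$. If $d_0>0$, then $u(0)=1$, so $h(0)=0$. By \eqref{eq:ends} we get $u'(0)=0$, so that $b=\pi$ and $d_0=0$, a contradiction. Hence $d_0=d_1=0$.

Now \eqref{eq:bary} with $\lambda=C(y)$, and \eqref{eq:EL} with $g=fC(y)$, give
$$
 S(\rho)=aS(b/2),\qquad \int_Fu\,C(y)\,d\t=a\tau\int_0^bu\,C(y)\,d\t .
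$$
We add the last identity to its reflection in $y$ and substitute $t=S(y)/S(b/2)$. This completes the proof.
\end{proof}

\section{Uncertainty principle on the unit sphere}

For $e\in\sph$, let $\xi$ range over the unit circle orthogonal to $e$, with normalized measure $d\xi$. Then
\begin{equation}\label{eq:polar}
 \int_{\sph}\varphi\,d\s=\frac12\int\!\!\int_0^\pi\varphi(e\cos\t+\xi\sin\t)\sin\t\,d\t\,d\xi .
\end{equation}
In particular, $\la x,e\ra$ is uniformly distributed on $[-1,1]$, and the zone
$$
 Z_a(e):=\{x\in\sph:|\la x,e\ra|\le a\}
$$
has measure $a$. Its complement is a pair of antipodal caps. We begin with the comparison of sublevel sets.

\begin{thm}\label{thm:level}
Let $\tau=\mu_n(a)/a$. If $u\in\Pi_{2n}(\sph)$ is even and nonnegative, and $\max u\ge1$, then
\begin{equation}\label{eq:level}
 \int_{\sph}(1-u/\tau)_+\,d\s\le a\int_{\sph}(1-u)_+\,d\s .
\end{equation}
If $\max u=1$ and equality holds, then either $u\equiv1$ or $u(x)=\phi_n(\la x,e\ra)^2$ for some $e\in\sph$.
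\end{thm}

\begin{proof}
Let $e$ be a maximum point of $u$, and put $u_\xi(\t)=u(e\cos\t+\xi\sin\t)$. Since $u$ is even, $u_\xi\in\CT_{2n}$ and $u_\xi(\pi)\ge1$. By Theorem \ref{thm:arc}, $J_\tau(u_\xi,\pi)\ge0$. Integrating in $\xi$ and using \eqref{eq:polar} gives \eqref{eq:level}.

If $\max u=1$ and equality holds, then $J_\tau(u_\xi,\pi)=0$ for every $\xi$, by continuity. Thus each $u_\xi$ is either $1$ or $\phi_n(\cos\t)^2$. Since $u_\xi$ depends continuously on $\xi$, the same alternative holds for all $\xi$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:sphere}
Let $\Omega\subset\sph$ be measurable with $\s(\Omega)=a$, and let $0\ne f\in\Pi_n(\sph)$. Assume that $\Omega=-\Omega$, or that $f$ is even or odd. Then
\begin{equation}\label{eq:sphere}
 \int_\Omega|f|^2d\s\ge\mu_n(a)\int_{\sph}|f|^2d\s .
\end{equation}
Equality holds if and only if, for some $e\in\sph$, $\Omega=Z_a(e)$ up to a null set and $f$ is a constant multiple of $\phi_n(\la x,e\ra)$.
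\end{thm}

\begin{proof}
Put $u(x)=\frac12(|f(x)|^2+|f(-x)|^2)$, and normalize $f$ so that $\max u=1$. Under either assumption, $|f|^2$ can be replaced by $u$ on both sides of \eqref{eq:sphere}. By Theorem \ref{thm:level},
\begin{equation}\label{eq:chain}
 a-\frac1\tau\int_\Omega u\,d\s\le\int_{\sph}(1-u/\tau)_+\,d\s\le a-a\int_{\sph}u\,d\s .
\end{equation}
Since $a\tau=\mu_n(a)$, this is \eqref{eq:sphere}. The stated sets and functions give equality, by Lemma \ref{lem:1D}.

Conversely, suppose that equality holds. Then $u\not\equiv1$, since $\mu_n(a)<a$. Hence $u(x)=\phi_n(\la x,e\ra)^2$ for some $e$. Equality in the first step of \eqref{eq:chain} means that $\Omega=\{u<\tau\}$ up to a null set. The same applies to $Z_a(e)$, so the two sets agree up to a null set. On a great circle through $e$, the function $f(e\cos\t+\xi\sin\t)-f(e)\phi_n(\cos\t)$ is a trigonometric polynomial of degree at most $n$. It vanishes at $\t=0$ and, since $|f|^2\le2u$, at the $2n$ zeros of $\phi_n(\cos\t)$ in $(0,2\pi)$. Hence it vanishes identically.
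\end{proof}

Passing to the complement gives \eqref{eq:intro} and its equality cases. As in \cite{LP}, we also obtain an uncertainty principle for functions that are not band-limited. Let $\CP_n$ be the orthogonal projection of $L^2(\sph)$ onto $\Pi_n(\sph)$.

\begin{cor}
If $\Omega=-\Omega$ and $\s(\Omega)=a$, then every $f\in L^2(\sph)$ satisfies
$$
 \int_\Omega|f|^2d\s+\|f-\CP_nf\|_2^2\ge\Big(1-\sqrt{1-\mu_n(a)}\Big)\|f\|_2^2 .
$$
The constant is attained by some $f\ne0$ if and only if $\Omega$ is a zone $Z_a(e)$ up to a null set.
\end{cor}

\begin{proof}
Let $E=\sph\setminus\Omega$. The left side is $2\|f\|_2^2-\la(\one_E+\CP_n)f,f\ra$. Two nonzero orthogonal projections satisfy $\|P+Q\|=1+\|PQ\|$. Hence the best constant for the set $\Omega$ is $1-\sqrt{\lambda_n(E)}$, and it is attained because $\CP_n$ has finite rank. Now apply \eqref{eq:intro}.
\end{proof}

For sets without symmetry, the theorem has the following consequence.

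\begin{cor}
Let $E\subset\sph$ be measurable with $0<\s(E)\le1/7$, and let $B$ be a spherical cap of the same area. Then
$$
 \lambda_n(E)\le\lambda_n\big(B\cup(-B)\big)\le\lambda_n(B)+2(n+1)\s(E).
$$
\end{cor}

\begin{proof}
The set $E$ is contained in a centrally symmetric set of measure $2\s(E)$, so the first inequality follows from \eqref{eq:intro}. For any set $D$ we have $\lambda_n(D)=\|\one_D\CP_n\one_D\|$. Splitting this operator into blocks gives
$$
 \lambda_n\big(B\cup(-B)\big)\le\lambda_n(B)+\|\one_B\CP_n\one_{-B}\| .
$$
By the Christoffel--Darboux formula, the kernel of $\CP_n$ is $(n+1)(P_n(t)-P_{n+1}(t))/(1-t)$, where $t=\la x,y\ra$ and $P_k$ is the Legendre polynomial. The radius of $B$ is less than $\pi/4$, so $t\le0$ for $x\in B$ and $y\in-B$. There the kernel is bounded by $2(n+1)$, and the second inequality follows.
\end{proof}

At the natural scale $\s(E)\asymp n^{-2}$, the error term is $O(1/n)$. We have not been able to remove it. The exact optimality of a single cap among all subsets of $\sph$ is not proved here, and neither is an analogue of Theorem \ref{thm:sphere} in higher dimensions.

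\section{Uncertainty principle on the unit disk}

Let $\Pi_n^2$ be the space of polynomials of total degree at most $n$ in two variables. On the unit disk $\BB^2$ we use the Chebyshev weight
$$
 W(x)=\frac1{2\pi}(1-\|x\|^2)^{-1/2}.
$$
The measure $W(x)dx$ is the image of $\s$ under the projection $(x,x_3)\mapsto x$.

\begin{thm}
Let $\Omega\subset\BB^2$ be measurable with $\int_\Omega W(x)dx=a$, and let $0\ne f\in\Pi_n^2$. Assume that $\Omega=-\Omega$, or that $f$ is even or odd. Then
$$
 \int_\Omega|f(x)|^2W(x)dx\ge\mu_n(a)\int_{\BB^2}|f(x)|^2W(x)dx .
$$
Up to null sets and constant factors, equality holds exactly in the following cases:
\begin{enumerate}
\item $\Omega=\{x\in\BB^2:|\la x,e\ra|\le a\}$ and $f(x)=\phi_n(\la x,e\ra)$, where $e$ is a unit vector in $\RR^2$;
\item $n$ is even, $\Omega=\{x\in\BB^2:1-\|x\|^2\le a^2\}$ and $f(x)=\phi_n(\sqrt{1-\|x\|^2})$.
\end{enumerate}
\end{thm}

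\begin{proof}
Apply Theorem \ref{thm:sphere} to the function $(x,x_3)\mapsto f(x)$ and to the preimage of $\Omega$. Both are invariant under $x_3\mapsto-x_3$. A zone $Z_a(e)$ has this invariance if and only if $e$ is orthogonal or parallel to the third axis. The first possibility gives (1). In the second, $\phi_n(x_3)$ must be even, which gives (2).
\end{proof}

\section{Uncertainty principle on the triangle}

Let $\TT^2=\{(x_1,x_2):x_1,x_2,x_3\ge0\}$, where $x_3:=1-x_1-x_2$. Its Chebyshev weight is
$$
 U(x)=\frac1{2\pi}(x_1x_2x_3)^{-1/2}.
$$
The measure $U(x)dx$ is the image of $\s$ under the map $\psi(y)=(y_1^2,y_2^2)$, $y\in\sph$. Since $\psi$ is even, the symmetry assumption disappears.

\begin{thm}
Let $\Omega\subset\TT^2$ be any measurable set with $\int_\Omega U(x)dx=a$. Then every nonzero $f\in\Pi_n^2$ satisfies
$$
 \int_\Omega|f(x)|^2U(x)dx\ge\mu_{2n}(a)\int_{\TT^2}|f(x)|^2U(x)dx .
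$$
Equality holds if and only if, for some $i\in\{1,2,3\}$, $\Omega=\{x\in\TT^2:x_i\le a^2\}$ up to a null set and $f$ is a constant multiple of $\phi_{2n}(\sqrt{x_i})$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:sphere}, with $2n$ in place of $n$, to the even polynomial $f\circ\psi$ and the set $\psi^{-1}(\Omega)$. This set is invariant under all sign changes of the coordinates. A zone $Z_a(e)$ has this invariance if and only if $e$ lies on a coordinate axis. Finally, $\phi_{2n}$ is even, so $\phi_{2n}(\sqrt{x_i})$ belongs to $\Pi_n^2$.
\end{proof}

Thus, among all subsets of the triangle of a given weighted measure, the three corners $\{x_i>a^2\}$ carry the largest share of the energy of a polynomial of degree $n$, and they are the only sets that do.

\end{document}
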